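\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{conj}[prob]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The number of Hilbert cubes of dimension 3 in the squares]{On the number of Hilbert cubes of dimension 3 in the set of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_3(N)$ count the reduced presentations $(a_0,a_1,a_2,a_3)\in[0,N]^4$ of Hilbert cubes $a_0+\{0,a_1\}+\{0,a_2\}+\{0,a_3\}$ consisting of squares. Bremner, Elsholtz and Ulas showed that $N^{1/4}\ll H_3(N)\ll_\eps N^{1+\eps}$. We prove that
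\[
N^{1/4}(\log N)^3\ll H_3(N)\ll_\eps N^{1/2+\eps}.
\]
This confirms two of their conjectures and rules out the growth rate suggested by their data. It also shows that the number of all presentations, reduced or not, is $N^{1/2+o(1)}$. Under the Batyrev--Manin conjecture we prove that $H_3(N)=N^{1/4+o(1)}$. Finally, we show unconditionally that the points $(a_0:a_1:a_2:a_3)$ are dense in the positive part of $\PP^3(\R)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cS=\{0,1,4,9,\ldots\}$ be the set of squares. A tuple of integers $(a_0,\ldots,a_d)$ with $a_1\cdots a_d\neq0$ is a \emph{presentation} of the Hilbert cube
\[
H(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}.
\]
As in \cite{BEU}, it is \emph{reduced} if $0<a_1\leq\cdots\leq a_d$ and $\gcd(a_0,\ldots,a_d)=1$. Let $H_d(N)$ be the number of reduced presentations in $[0,N]^{d+1}$ whose cube lies in $\cS$. Let $\widetilde H_d(N)$ be the same count without the condition on the greatest common divisor.

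Brown, Erd\H{o}s and Freedman \cite{BEF} asked whether Hilbert cubes in $\cS$ have bounded dimension. For cubes in $\cS\cap[1,N]$, Dietmann and Elsholtz \cite{DE} obtained $d\ll\log\log N$. The counting problem in small dimension was taken up by Bremner, Elsholtz and Ulas \cite{BEU}. They proved that $H_2(N)\asymp N\log N$ and that
\begin{equation}\label{eq:old}
N^{1/4}\ll H_3(N)\ll_\eps N^{1+\eps}.
\end{equation}
The lower bound is their main theorem, and comes from a family of binary forms of degree $8$. We know of no later improvement of either bound. They also posed the following problem.

\begin{prob}\label{prob:order}
Determine the order of magnitude of $H_3(N)$.
\end{prob}

On numerical grounds they conjectured that
\begin{equation}\label{eq:conj}
H_3(N)/N^{1/4}\to\infty\qquad\text{and}\qquad H_3(N)/N\to0 .
\end{equation}
Their data are fitted well by $0.018N^{0.622}$, which led them to expect $H_3(N)\gg N^b$ for some $b>1/2$. We improve both sides of \eqref{eq:old}.

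\begin{thm}\label{thm:lower}
For all sufficiently large $N$,
\[
H_3(N)\gg N^{1/4}(\log N)^3.
\]
This remains true if only cubes with eight distinct elements are counted.
\end{thm}

\begin{thm}\label{thm:upper}
For every $\eps>0$,
\[
H_3(N)\ll_\eps N^{1/2+\eps}.
\]
\end{thm}

Thus both conjectures in \eqref{eq:conj} hold, and no exponent $b>1/2$ is possible. When all presentations are counted, we obtain the exact exponent.

\begin{cor}\label{cor:all}
We have $\widetilde H_3(N)=N^{1/2+o(1)}$. Moreover, for every $d\geq3$ we have $H_d(N)\leq\widetilde H_d(N)\ll_{d,\eps}N^{1/2+\eps}$.
\end{cor}

Theorem \ref{thm:lower} gains only a power of $\log N$. The next result shows that no power of $N$ can be gained, unless a standard conjecture fails. That conjecture is stated in Section \ref{sec:BM}.

\begin{thm}\label{thm:BM}
Assume the Batyrev--Manin conjecture over $\Q$ in dimensions $2$ and $3$. Then
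\[
H_3(N)=N^{1/4+o(1)}.
\]
\end{thm}

The geometric part of the proof is unconditional. It shows, for example, that the degree $8$ in \cite{BEU} is the least possible for a one-parameter family over $\Q$ (Lemma \ref{lem:curves}).

It was also proved in \cite{BEU} that each single ratio $a_i/a_j$ is dense in $\R_+$. In fact all the ratios can be approximated simultaneously.

\begin{thm}\label{thm:dense}
The triples $(a_1/a_0,a_2/a_0,a_3/a_0)$ with $a_0,\ldots,a_3\in\N$ and $H(a_0;a_1,a_2,a_3)\subset\cS$ are dense in $\R_+^3$.
\end{thm}

For Theorem \ref{thm:lower} we construct cubes from the points of a quartic del Pezzo surface. We count these points with a theorem of Frei, Loughran and Sofos \cite{FLS}, extended by Browning and Sofos \cite{BS}. For Theorem \ref{thm:upper} we combine a lattice point count with the uniform bound of Bombieri and Zannier \cite{BZ} for elliptic curves with rational $2$-torsion. The parametrization of a face of the cube that we use is classical, and is also the starting point of \cite{BEU}. The threefold of all cubes is isomorphic over $\C$ to the Siegel modular threefold of van Geemen and Nygaard \cite{GN}, whose divisors were studied by Freitag and Salvati Manni \cite{FS}.

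\section{Notation}

The symbols $\ll$ and $O$ have their usual meaning. Implied constants may depend on $\eps$, whose value may change from line to line. Heights are the usual exponential heights on projective space. We write $A\doteq B$ if $A/B$ is a non-zero constant, and $\ii=\sqrt{-1}$. For a non-zero rational number $m/n$ in lowest terms we put $\|m/n\|=|mn|$. We also set
\[
f(w)=w-\frac1w,\qquad c(w)=w+\frac1w .
\]

It is often convenient to write a cube of squares in the centred form
\begin{equation}\label{eq:centred}
X_e^2=b_0+e_1b_1+e_2b_2+e_3b_3,\qquad e=(e_1,e_2,e_3)\in\{\pm1\}^3 .
\end{equation}
The corresponding presentation has $a_0=\min X_e^2$ and generators $2|b_i|$. The number $\gcd(a_0,\ldots,a_3)$ equals the greatest common divisor of the eight squares, so it is a square. Dividing by it and ordering the generators gives a reduced presentation.

\section{Proof of Theorem \ref{thm:lower}}

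\subsection{Construction of a surface of Hilbert cubes}
Let $Y$ be the projective surface
\[
x_1+x_2+x_3=0,\qquad x_1^2+y_1^2=x_2^2+y_2^2=x_3^2+y_3^2 .
\]
Let $\{i,j,k\}=\{1,2,3\}$. On $Y$ we have $x_jx_k-x_i^2=x_1x_2+x_1x_3+x_2x_3$, so that
\[
m=y_i^2+x_jx_k
\]
does not depend on $i$.

\begin{lem}\label{lem:identity}
On $Y$, the eight quadratic forms
\begin{equation}\label{eq:roots}
X_e=-m+\sum_{i}e_ix_iy_i+\sum_{i<j}e_ie_jy_iy_j
\end{equation}
satisfy \eqref{eq:centred}, with $b_i=-4x_iy_i(m+x_jx_k)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Expand $X_e^2$ using $e_i^2=1$. The coefficient of $e_1e_2e_3$ is $2y_1y_2y_3(x_1+x_2+x_3)=0$. The coefficient of $e_ie_j$ is $2y_iy_j(-m+x_ix_j+y_k^2)=0$. The coefficient of $e_i$ is
\[
2y_i(-mx_i+x_jy_j^2+x_ky_k^2)=2y_i(-2mx_i-2x_1x_2x_3).\qedhere
\]
\end{proof}

For example, take $(x;y)=(5,8,-13;20,19,16)$. After division by $64$ we obtain
\begin{equation}\label{eq:example}
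H(10^2;2400,4389,8736)=\{10^2,50^2,67^2,83^2,94^2,106^2,115^2,125^2\},
\end{equation}
the smallest cube with distinct entries found in \cite{BEU}.

\subsection{Counting the points}
We use \cite[Theorem 1.1 and the discussion following it]{BS}. Let a smooth intersection of two quadrics in $\PP^4_\Q$ have a rational point and a conic bundle structure over $\Q$. Then it has $\asymp B(\log B)^{\rho-1}$ rational points of height at most $B$ outside its $16$ lines, where $\rho$ is its Picard rank over $\Q$. Moreover, $\rho-2$ is the number of closed points of $\PP^1$ whose fibre is singular and splits into two lines over the residue field. The lower bound for $\rho\geq4$, which is all we need, is \cite[Theorem 1.2]{FLS}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In the hyperplane $x_1+x_2+x_3=0$, the surface $Y$ is the base locus of the pencil $\sum\lambda_i(x_i^2+y_i^2)$ with $\sum\lambda_i=0$. The discriminant
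\[
\lambda_1\lambda_2\lambda_3(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3)
\]
has five distinct zeros, so $Y$ is smooth. The substitution
\[
x_1+x_2=\alpha\gamma,\quad x_1-x_2=\beta\delta,\quad y_2+y_1=\alpha\delta,\quad y_2-y_1=\beta\gamma
\]
exhibits $Y$ as the conic bundle
\[
4y_3^2=(\beta^2-3\alpha^2)\gamma^2+(\alpha^2+\beta^2)\delta^2,\qquad(\alpha:\beta)\in\PP^1 .
\]
The singular fibres lie over the closed points $\alpha^2+\beta^2=0$ and $\beta^2=3\alpha^2$. They are $y_3^2=\beta^2\gamma^2$ and $y_3^2=\alpha^2\delta^2$, and both split. Hence $\rho=4$.

Discard the points where $y_1y_2y_3=0$ or two of the $X_e^2$ coincide. By \eqref{eq:example} they lie on finitely many curves, and an irreducible curve other than a line has $O(B)$ rational points of height at most $B$. So $\gg B(\log B)^3$ points remain. Each has $|X_e|\leq8B^2$, and so yields a reduced presentation with entries at most $64B^4$ whose cube has eight distinct elements.

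A reduced presentation determines $(b_0:b_1:b_2:b_3)$ up to $48$ choices, and then $(X_e)\in\PP^7$ up to $2^7$ choices. By \eqref{eq:roots}, the $X_e$ determine all the products $x_iy_i$ and $y_iy_j$ $(i\neq j)$. Since $y_1y_2y_3\neq0$, their ratios determine the point of $Y$. Thus each presentation arises $O(1)$ times. Taking $B=(N/64)^{1/4}$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:all}}

\subsection{Two points on an elliptic curve}
Let $H(a_0;a_1,a_2,a_3)\subset\cS$ with $a_1,a_2,a_3>0$. Let $p,q,r,s$ be the non-negative square roots of $a_0$, $a_0+a_1$, $a_0+a_2$, $a_0+a_1+a_2$. Put
\begin{equation}\label{eq:uv}
u=\frac{s+r}{q-p}>1,\qquad v=\frac{s+r}{q+p}>1 .
\end{equation}
Define $u',v'$ in the same way from the opposite face, that is, with $a_0+a_3$ in place of $a_0$.

\begin{lem}\label{lem:face}
We have
\begin{equation}\label{eq:face}
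\frac{4a_0}{a_1}=\frac{(u-v)^2}{uv},\quad
\frac{4(a_0+a_3)}{a_1}=\frac{(u'-v')^2}{u'v'},\quad
\frac{4a_2}{a_1}=f(u)f(v)=f(u')f(v').
\end{equation}
Moreover, both $\|f(u)\|\,\|f(v)\|$ and $\|f(u')\|\,\|f(v')\|$ divide $4a_1a_2$.
\end{lem}

\begin{proof}
Write $u=\alpha/\beta$ and $v=\gamma/\delta$ in lowest terms. Since $(q+p)(q-p)=(s+r)(s-r)$, there is $k\in\N$ with
\[
s+r=k\alpha\gamma,\quad q-p=k\beta\gamma,\quad q+p=k\alpha\delta,\quad s-r=k\beta\delta .
\]
Then
\[
4a_0=k^2(\alpha\delta-\beta\gamma)^2,\quad a_1=k^2\alpha\beta\gamma\delta,\quad 4a_2=k^2(\alpha^2-\beta^2)(\gamma^2-\delta^2).
\]
Also $\|f(u)\|=\alpha\beta(\alpha^2-\beta^2)$, and likewise for $v$. The same argument applies to the opposite face.
\end{proof}

The formulae \eqref{eq:face} are unchanged if we swap $u$ with $v$, or $u'$ with $v'$. They show that $(u,v,u',v')$ determines $(a_0:a_1:a_2:a_3)$. Put $\mu=f(u)/f(u')>0$. Then $(u,u')$ and $(v',v)$ both lie on the curve
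\[
C_\mu:\quad f(w)=\mu f(w').
\]
We have $\mu\neq1$, since otherwise $u=u'$, $v=v'$ and $a_3=0$. For $\mu\neq0,\pm1$, the curve $C_\mu$ is birational to the elliptic curve
\[
E_\mu:\quad y^2=x(x+1)(x+\mu^2)
\]
by means of
\begin{equation}\label{eq:weier}
x=\mu ww',\quad y=w(x+\mu^2);\qquad w=\frac{y}{x+\mu^2},\quad w'=\frac{y}{\mu(x+1)} .
\end{equation}

\subsection{Two counting lemmas}
The first lemma is due to Bombieri and Zannier \cite[Theorem 1]{BZ}. A sharper form is \cite[Theorem 1.1]{Nac}.

\begin{lem}\label{lem:BZ}
Let $y^2=x^3+Ax^2+A'x$ be an elliptic curve over $\Q$ with full rational $2$-torsion, and suppose that $(1:A:A')$ has height at most $B$. Then the curve has $O_\eps(B^\eps)$ rational points whose $x$-coordinate has height at most $B$. The implied constant depends only on $\eps$.
\end{lem}

\begin{lem}\label{lem:lattice}
Let $G\in\N$ and $Z\geq1$. The number of rationals $u>1$ such that $\|f(u)\|$ is a multiple of $G$ not exceeding $Z$ is $\ll_\eps Z^\eps(1+Z^{1/2}/G)$.
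\end{lem}

\begin{proof}
We may assume $G\leq Z$. Write $u=\alpha/\beta$ in lowest terms. Then $G=G_1G_2G_3G_4$, where the factors divide $\alpha$, $\beta$, $\alpha-\beta$, $\alpha+\beta$ respectively. There are $O(Z^\eps)$ such factorizations, and we fix one that occurs. The $G_i$ are pairwise coprime, except that $\gcd(G_3,G_4)$ may be $2$. The four divisibility conditions therefore define a lattice $\Lambda\subset\Z^2$ of index at least $\operatorname{lcm}(G_1,\ldots,G_4)\geq G/2$.

Fix one of the $O(\log 2Z)$ dyadic ranges $A\leq\alpha<2A$. Then
\[
\min(\beta,\alpha-\beta)\leq\min(2A,\,2Z/A^3).
\]
So $(\alpha,\beta)$ lies in one of two parallelograms centred at the origin, each of area $\ll\min(A^2,Z/A^2)\leq Z^{1/2}$. If the points of $\Lambda$ in such a parallelogram are collinear, they give at most one value of $u$. Otherwise Pick's theorem shows that there are $O(Z^{1/2}/G)$ of them.
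\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take a presentation counted by $H_3(N)$. By Lemma \ref{lem:face}, after swapping $u$ and $v$ if necessary,
\[
F:=\|f(u)\|\leq2N .
\]
Put $\mu=f(u)/f(u')$ and $\mu^*=f(u)/f(v')$. Fix a prime, and let $x,y,x',y'$ be the valuations of $f(u),f(v),f(u'),f(v')$ at that prime. Since $x+y=x'+y'$, we have
\[
|x-x'|+|x-y'|=\max(|x-y|,|x'-y'|)\leq\max(|x|+|y|,\,|x'|+|y'|).
\]
By Lemma \ref{lem:face}, the right-hand side is at most the valuation of $4a_1a_2$. Hence $\|\mu\|\,\|\mu^*\|\leq4N^2$. After swapping $u'$ and $v'$ if necessary,
\[
\|\mu\|\leq2N .
\]
Let $F'=\|f(u')\|$ and $G=\gcd(F,F')$. The inequality $\bigl||x|-|x'|\bigr|\leq|x-x'|$ gives $FF'/G^2\leq\|\mu\|$. Thus
\[
G\mid F,\qquad G\mid F',\qquad F'\leq2NG^2/F .
\]

Given $u$, there are $O(N^\eps)$ choices of $G$. For each of them Lemma \ref{lem:lattice} leaves $O(N^\eps(N/F)^{1/2})$ choices of $u'$. The same lemma with $G=1$ shows that $O(Z^{1/2+\eps})$ values of $u$ have $Z\leq F<2Z$. Summing over dyadic $Z\leq2N$, we find that there are $O(N^{1/2+\eps})$ possible pairs $(u,u')$.

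Each pair determines $\mu$. By \eqref{eq:weier}, the pair $(v',v)$ is determined by a rational point of $E_\mu$. Both that point and the coefficients of $E_\mu$ have height $N^{O(1)}$. So Lemma \ref{lem:BZ} leaves $O(N^\eps)$ choices of $(v',v)$. Finally, \eqref{eq:face} determines the reduced presentation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We have $\widetilde H_3(N)=\sum_{m\leq\sqrt N}H_3(N/m^2)\ll N^{1/2+\eps}$. The square multiples of \eqref{eq:example} give $\widetilde H_3(N)\gg N^{1/2}$. For $j\geq4$, the number $a_1$ is the difference of the squares $a_0+a_1+a_j$ and $a_0+a_j$. As observed in \cite{BEU}, the divisor bound then leaves $O(N^\eps)$ choices of $a_j$ once $a_0$ and $a_1$ are known.
\end{proof}

\section{Proof of Theorem \ref{thm:BM}}\label{sec:BM}

The hypothesis of Theorem \ref{thm:BM} is the following statement \cite[Conjecture A]{BM}.

\begin{conj}[Batyrev--Manin]\label{conj:BM}
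Let $V$ be a smooth, projective, geometrically integral variety over $\Q$. Let $L$ be an ample divisor, and let $a\geq0$ be such that $K_V+aL$ is pseudoeffective. Then for every $\eps>0$ some dense open subset of $V$ has $O(B^{a+\eps})$ rational points of $L$-height at most $B$.
\end{conj}

The same statement follows for nef and big $L$. Indeed, write $L\sim_\Q A+D$ with $A$ ample and $D$ effective, and apply the conjecture to $L-\delta D$ for a small rational $\delta>0$. The conjecture is used only at the end of this section, and all the lemmas are unconditional.

\subsection{The threefold of cubes}
Let $\cX\subset\PP^7$ be the variety of all $(X_e)$ satisfying \eqref{eq:centred} for some $b_0,\ldots,b_3$. It is a complete intersection of four quadrics, and it is finite over the space of $(b_0:\cdots:b_3)$. It is singular only where $X_e$ vanishes at four coplanar vertices $e$. These points are nodes, with local equation $p^2+s^2=q^2+r^2$. Hence $\cX$ is geometrically integral, and a resolution of $\cX$ has an effective canonical divisor (see also \cite{GN,FS}).

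Let $\cX^\circ$ be the open set
\[
b_0b_1b_2b_3(b_0^2-b_1^2)(b_0^2-b_2^2)(b_0^2-b_3^2)\neq0 .
\]
Real points satisfy $b_0\geq|b_1|+|b_2|+|b_3|$, so every cube that we count lies in $\cX^\circ$.

For $j=0,1,2,3$, let $e$ be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ respectively. Put $\xi_j=X_e+\ii X_{-e}$ and $\eta_j=X_e-\ii X_{-e}$. With $n=2b_0$, the equations of $\cX$ become
\begin{equation}\label{eq:X}
\xi_j\eta_j=n\quad(0\leq j\leq3),\qquad\sum_{j=0}^3(\xi_j^2+\eta_j^2)=0 .
\end{equation}
We may permute the four indices, swap any $\xi_j$ with $\eta_j$, or negate any pair $(\xi_j,\eta_j)$. These \emph{symmetries} are defined over $\Q$ and preserve $\cX^\circ$.

Put $t_j=c(\xi_j/\eta_j)$, so that $\sum t_j=0$. For $i=1,2,3$ put $s_i=t_0+t_i=4b_i/b_0$. In this section, given $\{i,j,k\}=\{1,2,3\}$, we write
\[
u=\frac{\xi_0}{\xi_i},\quad v=\frac{\xi_0}{\eta_i},\quad u'=\frac{\xi_j}{\xi_k},\quad v'=\frac{\xi_j}{\eta_k},\qquad
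\mu_i=\frac{c(u)}{c(u')},\quad\mu_i^*=\frac{c(u)}{c(v')} .
\]
Then $t_0=c(uv)$, $t_i=c(u/v)$, $t_j=c(u'v')$ and $t_k=c(u'/v')$. Consequently
\begin{equation}\label{eq:cc}
c(u)c(v)=s_i=-c(u')c(v').
\end{equation}
So, for $\mu=\mu_i$, the points $P=(u,u')$ and $Q=(v',-v)$ lie on the curve
\[
C'_\mu:\quad c(w)=\mu c(w').
\]
This curve is isomorphic to $C_\mu$ over $\C$, because $f(\ii w)=\ii c(w)$. Up to sign and inversion, the symmetries permute the six functions $\mu_i,\mu_i^*$, and a single swap exchanges $\mu_i$ with $\mu_i^*$.

Next put
\[
\Psi=c(u)c(v')+c(u')c(v),\qquad\Psi^*=c(u)c(u')+c(v)c(v').
\]
Then $n^2\Psi$ is the sum of the eight products $\omega_0\omega_1\omega_2\omega_3$, with $\omega_l\in\{\xi_l,\eta_l\}$, that contain an odd number of $\eta$'s. The other eight products have sum $n^2\Psi^*$. In particular, $\Psi$ and $\Psi^*$ do not depend on $i$. Using \eqref{eq:cc} and $c(u)^2+c(v)^2=4+t_0t_i$, together with its analogue for $u',v'$, we obtain
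\begin{equation}\label{eq:Psi}
s_if(\mu_i)=-\Psi,\quad s_if(\mu_i^*)=-\Psi^*,\quad
\Psi\Psi^*=s_i(t_jt_k-t_0t_i)=s_1s_2s_3 .
\end{equation}

A \emph{parametrization of degree} $d\geq1$ is a solution of \eqref{eq:X} in complex forms $X_e$ of degree $d$, without common factor, whose image meets $\cX^\circ$. By \eqref{eq:cc} and \eqref{eq:Psi}, none of the $\mu_i,\mu_i^*$ is then identically $0$, $\infty$ or $\pm1$.

List the irreducible factors $\pi$ of $n$, with repetition. We can give each a sign vector $\sigma(\pi)\in\{\pm\}^4$ so that $\xi_j\doteq\prod_{\sigma_j(\pi)=+}\pi$ for all $j$. Call $\pi$ \emph{even} or \emph{odd} according to its number of minus signs, and factor $n=n_{\rm ev}n_{\rm odd}$ accordingly.

\begin{lem}\label{lem:degree}
For a parametrization of degree $d$ by binary forms, the six functions $\mu_i,\mu_i^*$ are non-constant, and
\[
\sum_{i=1}^3\deg\mu_i\leq2d+\deg n_{\rm odd},\qquad\sum_{i=1}^3\deg\mu_i^*\leq2d+\deg n_{\rm ev}.
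\]
If $d\leq3$, one of the six has degree at most $2$.
\end{lem}

\begin{proof}
If $\mu_i$ were constant, $P$ and $Q$ would map $\PP^1$ to a curve of genus one. They would be constant, and hence so would all the $t_j$. This is impossible, and the same holds for $\mu_i^*$ by symmetry.

An even and an odd sign vector agree in at least one place. Hence $\Theta=n^2\Psi/n_{\rm ev}$ and $\Theta^*=n^2\Psi^*/n_{\rm odd}$ are forms, and $\deg\Theta=2d+\deg n_{\rm odd}$. By \eqref{eq:Psi},
\[
\Theta\Theta^*\doteq b_1b_2b_3,\qquad f(\mu_i)\doteq\frac{\Theta}{n_{\rm odd}\,b_i}.
\]
Write $\Theta=\Theta_1\Theta_2\Theta_3$ with $\Theta_i\mid b_i$. Then $2\deg\mu_i\leq\deg\Theta-\deg\Theta_i$. Summing over $i$ gives the first inequality, and the second is symmetric.

There are $4d$ minus signs in all, so $\deg n_{\rm odd}$ and $\deg n_{\rm ev}$ are even numbers with sum $2d$. If $d\leq3$, one of them is at most $2$, and the corresponding sum of three degrees is at most $8$.
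\end{proof}

\subsection{Rational curves of small degree}

\begin{lem}\label{lem:rigid}
Only countably many curves in $\cX_\C$ have a parametrization by binary forms of degree $d\leq4$ in which one of the $\mu_i,\mu_i^*$ has degree at most $2$. In particular, only countably many have such a parametrization of degree at most $3$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\mu=\mu_i$ has degree $1$ or $2$. The curves $C'_\mu$ form a pencil of bidegree $(2,2)$ on $\PP^1\times\PP^1$, with base locus
\[
\Gamma=\{0,\infty\}^2\cup\{\pm\ii\}^2 .
\]
Blowing up $\Gamma$ gives a rational elliptic surface. It has fibres of type $I_4$ at $\mu=0,\infty$ and of type $I_2$ at $\mu=\pm1$. By the Shioda--Tate formula, its Mordell--Weil group has rank $0$ and order $\sqrt{4\cdot4\cdot2\cdot2}=8$. So this group is $\Gamma$. The eight sections are equally distributed among the components of each singular fibre.

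The parametrization gives an extension $K=\C(t)$ of $\C(\mu)$ of degree at most $2$, and two elements $P,Q$ of the Mordell--Weil group over $K$. This group is countable, and $(K,P,Q)$ determines the curve up to finitely many choices. We may therefore discard countably many extensions $K$. We first discard $\C(\mu)$ itself, and every $K$ over which a torsion point outside $\Gamma$ is defined.

The base change to $K$ is now an elliptic K3 surface with $\ell\leq8$ singular fibres, all multiplicative. Its Picard number is $26-\ell+r$, where $r$ is the Mordell--Weil rank. There are only countably many K3 surfaces of Picard number $20$ \cite{SI}, and each has countably many elliptic fibrations. Through its $j$-invariant, a fibration determines $K/\C(\mu)$ up to finitely many choices. So we may assume that $r\leq\ell-7$. By \eqref{eq:cc} we have $P,Q\notin\Gamma$, so both have infinite order. Hence $r=1$ and $\ell=8$. In particular, $\mu$ is unramified over $0,\infty,\pm1$.

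We now compute heights. Intersecting $P$ with a fibre of the pencil gives
\[
2=2(\deg u+\deg u')-\sum_{T\in\Gamma}P\cdot T .
\]
With any $T\in\Gamma$ as origin, Shioda's formula \cite[Theorem 8.6]{Shi} reads
\[
\langle P,P\rangle=4+2P\cdot T-\sum\operatorname{contr}.
\]
Here a fibre $I_m$ contributes $a(m-a)/m$ if $P$ and $T$ meet components at distance $a$. On average over $T$, each of the four fibres $I_4$ contributes $5/8$, and each of the four fibres $I_2$ contributes $1/4$. The same applies to $Q$, so
\begin{equation}\label{eq:heights}
2\langle P,P\rangle=\deg u+\deg u',\qquad2\langle Q,Q\rangle=\deg v+\deg v' .
\end{equation}

Write $u=\alpha/\beta$ and $v=\gamma/\delta$ in lowest terms. There is a form $h$ with
\[
(\xi_0,\xi_i,\eta_i,\eta_0)=h\cdot(\alpha\gamma,\beta\gamma,\alpha\delta,\beta\delta).
\]
Then $nb_i\doteq h^4\alpha\beta(\alpha^2+\beta^2)\gamma\delta(\gamma^2+\delta^2)$. Define $h'$ similarly from $u',v'$. At a point of $\PP^1$, let $x,y,x',y'$ be the orders of $c(u),c(v),c(u'),c(v')$. Then
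\[
4\operatorname{ord}h+|x|+|y|=4\operatorname{ord}h'+|x'|+|y'| .
\]
Also $x-x'=y'-y=\operatorname{ord}\mu\in\{0,\pm1\}$. It follows that $h\doteq h'$, so both are constant.

Thus the two positive integers in \eqref{eq:heights} have the even sum $2d\leq8$. Their ratio is a rational square, since $r=1$. This forces them to be equal, and hence $Q\in\pm P+\Gamma$.

The generic curve $C'_\mu$ has exactly $16$ automorphisms over $\C(\mu)$, namely $P\mapsto\pm P+T$. We can also list $16$ automorphisms directly. Eight are given by
\[
(w,w')\mapsto(\epsilon w^{\pm1},\epsilon (w')^{\pm1}),\qquad\epsilon=\pm1 .
\]
The others are their composites with $(w,w')\mapsto(\tau w',\tau w)$, where $\tau w=(w+\ii)/(\ii w+1)$ satisfies $c(\tau w)=4/c(w)$. Therefore $c(v')=\pm c(u)$ or $c(u)c(v)=\pm4$. This means $\mu_i^*=\pm1$ or $b_i=\pm b_0$, and both are excluded. So no curve remains after our countably many exclusions.

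By Lemma \ref{lem:degree}, this covers every parametrization by binary forms of degree at most $3$.
\end{proof}

Suppose now that the forms $X_e$ are real, so that $\eta_j=\bar\xi_j$. No irreducible factor of $n$ is proportional to its conjugate, since it would divide every $X_e$. Hence we can write
\begin{equation}\label{eq:real}
n\doteq\prod_mg_m\bar g_m,\qquad\sigma(\bar g_m)=-\sigma(g_m).
\end{equation}
Each $\xi_j$ contains exactly one member of each pair $g_m,\bar g_m$.

\begin{lem}\label{lem:curves}
There is no parametrization of degree $d\leq3$ by binary forms over $\Q$.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that, after a symmetry, the $\xi_j$ take at most two values up to constant factors. If they form two proportional pairs, then some $\mu_i$ is constant, contrary to Lemma \ref{lem:degree}. So we may assume $\xi_0\doteq\xi_1\doteq\xi_2$.

Put $\zeta_j=\xi_j/\eta_j$. Then $\zeta_1=\lambda\zeta_0$ and $\zeta_2=\lambda'\zeta_0$, with $\lambda,\lambda'\in\Q(\ii)$ of modulus $1$. The number $D=1+\lambda+\lambda'$ is non-zero, because $\Q(\ii)$ contains no primitive cube root of unity. The equation $\sum t_j=0$ says that $(\zeta_3,\zeta_0D/|D|)$ is a non-constant point of $C'_{-|D|}$. Hence $|D|=1$. But
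\[
|D|^2-1=(1+\lambda)(1+\lambda')(\lambda+\lambda')/(\lambda\lambda').
\]
So two of the $t_j$ have sum zero, and $s_1s_2s_3=0$. This is a contradiction.

Step 1 covers $d\leq2$. It also covers the case $d=3$ in which the three forms $g_m\bar g_m$ are proportional.

\emph{Step 2.} Now $d=3$, and the $\xi_j$ use three or four different selections from the pairs $g_m,\bar g_m$, up to conjugation. After symmetries and relabelling, $(\xi_0,\xi_1,\xi_2,\xi_3)$ is, up to a constant in each entry, one of
\begin{align*}
&\text{(A)}\quad(g_1g_2g_3,\ g_1\bar g_2\bar g_3,\ \bar g_1g_2\bar g_3,\ \bar g_1\bar g_2g_3),\\
&\text{(B)}\quad(g_1g_2g_3,\ g_1g_2g_3,\ g_1g_2\bar g_3,\ g_1\bar g_2g_3).
\end{align*}
Take $(i,j,k)=(1,2,3)$. Let $z_m$ be $g_m/\bar g_m$ times a constant of modulus $1$, to be chosen, and put
\[
T_m=\frac{z_m^2-1}{\ii(z_m^2+1)} .
\]
On the real line, $T_m=\tan\arg z_m$. It is a real rational function of degree $2$. Its critical points are the zeros of $g_m\bar g_m$, and its critical values are $\pm\ii$.

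In case (A) we arrange that $u=z_2z_3$ and $u'=z_2/z_3$. Also $v\doteq z_1\doteq1/v'$. By \eqref{eq:cc},
\[
\mu_1=\frac{1-T_2T_3}{1+T_2T_3}=\frac{c(\lambda v)}{c(v)}
\]
for a constant $\lambda$. As $\mu_1$ is non-constant, it has degree $2$ and critical values $\lambda^{\pm1}\neq\pm1$. So $T_2T_3$ has degree $2$, and its critical values have sum zero. In this case we put $U_m=T_m$ and $\kappa=0$.

In case (B), $u$ is a constant in $\Q(\ii)$ of modulus $1$. Put $\kappa=-c(u)/2\in\Q$. Negating $(\xi_1,\eta_1)$ if necessary, we have $0<\kappa\leq1$. We arrange that $v=z_1z_2z_3$, $u'=z_2/z_3$ and $v'=z_1$. Then \eqref{eq:cc} becomes
\begin{equation}\label{eq:B}
\kappa\bigl(1-T_2T_3-T_1(T_2+T_3)\bigr)=1+T_2T_3 .
\end{equation}

Suppose first that $\kappa=1$. Then $1/T_2+1/T_3=-2/T_1$ has degree $2$. So $1/T_2$ and $1/T_3$ have a common pole, which is real and which we move to $\infty$. Since their critical values are $\pm\ii$,
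\[
\frac1{T_m}=A_m(t-r_m)-\frac1{4A_m(t-r_m)},\qquad A_m,r_m\in\R\quad(m=2,3).
\]
If $r_2\neq r_3$, then $A_2=-A_3$, and the sum has the real critical point $\infty$. This is impossible. If $r_2=r_3$, the sum has critical values $\pm2\ii$ only if $A_2=A_3$. Then $T_1,T_2,T_3$ have the same critical points, and Step 1 applies.

So in case (B) we have $\kappa=\cos\gamma$ with $0<\gamma<\pi/2$. For $m=2,3$ put
\[
U_m=\frac{T_m-\tan(\gamma/2)}{T_m+\tan(\gamma/2)} .
\]
Then \eqref{eq:B} gives $U_2U_3=(T_1+\tan\gamma)/(T_1-\tan\gamma)$. This function has degree $2$ and critical values $\exp(\pm2\ii\gamma)$.

\emph{Step 3.} In both cases $U_2$, $U_3$ and $U_2U_3$ are real of degree $2$. Each of $U_2,U_3$ has critical values $\kappa\pm\ii\sqrt{1-\kappa^2}$.

Let $\Delta$ be the discriminant on real binary quadratic forms. It has signature $(2,1)$, and we write $\Delta(q,q')$ for its polarization. The critical values of $q/q'$ are the roots $\lambda$ of $\Delta(q-\lambda q')$. They are the non-real numbers $\exp(\pm\ii\phi)$ exactly when
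\begin{equation}\label{eq:Delta}
\Delta(q)=\Delta(q')>0,\qquad\Delta(q,q')=\Delta(q)\cos\phi .
\end{equation}
In particular, the zeros and poles of $U_2$ and $U_3$ are real and simple. Exactly two zeros cancel against poles in the product $U_2U_3$, and this can happen in two ways.

The first is that $U_2=q/q'$ and $U_3=q'/q''$, or the same with $2$ and $3$ exchanged. Normalize $\Delta(q')=1$. The Gram matrix of $q,q',q''$ then has diagonal entries $1$. In case (A) it is the identity, contrary to the signature. In case (B) its other entries are $\kappa,\kappa,2\kappa^2-1$, so its determinant vanishes. Then $q,q',q''$ are linearly dependent, the $T_m$ have the same critical points, and Step 1 applies.

The second is that one zero of $U_2$ is a pole of $U_3$, and one zero of $U_3$ is a pole of $U_2$. Move these points to $0$ and $\infty$, and the other pole of $U_3$ to $1$. By \eqref{eq:Delta},
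\[
U_2=\epsilon\frac{t(t-a)}{a(t-am)},\quad U_3=\epsilon'\frac{t-m'}{t(t-1)},\qquad m=\frac{1+\epsilon\kappa}2,\quad m'=\frac{1+\epsilon'\kappa}2 .
\]
Here $a\neq0$ is real, $\epsilon,\epsilon'=\pm1$, and $m,m'\in\Q\cap(0,1)$. So $U_2U_3=q/q'$, where $q=(t-a)(t-m')$ and $q'=\epsilon\epsilon'a(t-am)(t-1)$. We compute
\begin{gather*}
\Delta(q)=(a-m')^2,\qquad\Delta(q')=a^2(1-am)^2,\qquad\Delta(q,q')=\epsilon\epsilon'aM,\\
M=(a+m')(1+am)-2a(m+m').
\end{gather*}
In case (A) we need $M=0$. But $4M=2a^2-3a+2>0$.

In case (B) we need
\[
a-m'=\pm a(1-am),\qquad\epsilon\epsilon'aM=(2\kappa^2-1)(a-m')^2 .
\]
With the lower sign, $m'+a^2m=2a$. Then $(a-m')^2=a^2(1-mm')$ and $M=a(3+mm'-2m-2m')$. This gives the contradiction
\[
|2\kappa^2-1|=1+\frac{2(1-m)(1-m')}{1-mm'}>1 .
\]
With the upper sign, $m'=a^2m$. Putting $y=am$, we get $y^2=mm'$ and
\[
(2\kappa^2-1)(1-y)^2=\epsilon\epsilon'\bigl((1+y)^2-2(m+m')\bigr).
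\]
If $\epsilon=-\epsilon'$, then $m+m'=1$ and $\kappa^2=1-4y^2$. The equation reduces to $4(1-y)^2=1$, whence $\kappa^2\leq0$, which is false. If $\epsilon=\epsilon'$, then $y=\pm m$ and $\kappa^2=(2m-1)^2$. The choice $y=m$ gives $\kappa^2=1$, which is false. The choice $y=-m$ gives $(2m-1)(1+m)=\pm(1-m)$, so that $m=0$ or $m^2+m=1$. Neither has a solution in $\Q\cap(0,1)$.
\end{proof}

\subsection{Surfaces}

\begin{lem}\label{lem:plane}
There is no parametrization of degree $d\leq5$ by real ternary forms whose image is a surface.
\end{lem}

\begin{proof}
Let $O\in\PP^2(\C)$ be a base point of multiplicity $\nu$. The general lines through $O$ give uncountably many curves with parametrizations of degree $d-\nu$. By Lemmas \ref{lem:degree} and \ref{lem:rigid}, $d-\nu\geq4$. In the notation \eqref{eq:real}, every point with $g_m=\bar g_m=0$ is a base point. So $d=5$, and every base point has multiplicity $1$. This has three consequences.
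\begin{enumerate}
\item[(a)] The form $n$ is squarefree.
\item[(b)] If $g_m$ is linear, no other factor of $n$ vanishes at the real point $g_m=\bar g_m=0$.
\item[(c)] On a general line through a base point, all the $\mu_i,\mu_i^*$ have degree at least $3$, by Lemma \ref{lem:rigid}.
\end{enumerate}

After a symmetry, the even $g_m$ have total degree at most $2$. Suppose that this degree is at most $1$. Take lines through a point $g_m=\bar g_m=0$, with $g_m$ even if there is an even factor. They give parametrizations of degree $4$ with $\deg n_{\rm ev}=0$. Then $\sum\deg\mu_i^*\leq8$ by Lemma \ref{lem:degree}, contrary to (c). So the even $g_m$ have total degree $2$, and the odd $g_m$ have total degree $3$.

Call $\pm\sigma(g_m)$ the \emph{class} of $g_m$. Suppose that the odd $g_m$ lie in at most two classes. Then, for some $i$, the products $\sigma_0\sigma_i=-\sigma_j\sigma_k$ are the same for all of them. A quotient $(g_m/\bar g_m)^{\pm1}$ occurs in $u$ if $\sigma_0\neq\sigma_i$, and in $v$ otherwise. The analogous rule holds for $u',v'$. So there are $w\in\{u,v\}$ and $w'\in\{u',v'\}$ containing no odd factor, and each even factor occurs in exactly one of $w,w'$. On a line through a point $g_m=\bar g_m=0$ with $g_m$ even, we get $\deg w+\deg w'\leq1$. So $c(w)/c(w')$ has degree at most $2$ there. This function is $\mu_i$ or $\mu_i^*$ up to sign and inversion, contrary to (c).

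Hence the odd factors are linear forms $g_1,g_2,g_3$ in distinct classes. After symmetries and relabelling,
\[
\xi_0\doteq h\bar k\,g_1g_2g_3,\quad\xi_1\doteq hk\,\bar g_1g_2g_3,\quad
\xi_2\doteq hk\,g_1\bar g_2g_3,\quad\xi_3\doteq h\bar k\,g_1g_2\bar g_3 .
\]
Here $h$ and $k$ are linear if there are two even classes. Otherwise $\deg h=2$ and $k=1$. Every $\eta_j$ is divisible by $\bar h$. By \eqref{eq:X} and (a), $\bar h^2$ therefore divides
\[
W=\sum_j(\xi_j/h)^2=\lambda_3(\bar kg_1g_2\bar g_3)^2+g_3^2W',
\]
where
\[
W'=\lambda_0(\bar kg_1g_2)^2+\lambda_1(k\bar g_1g_2)^2+\lambda_2(kg_1\bar g_2)^2
\]
and all $\lambda_j\neq0$. Choose a point $O$ with $\bar h=g_3=0$. By (b), $\bar g_3(O)\neq0$. As $W(O)=0$, at least one of $\bar k,g_1,g_2$ vanishes at $O$.

Suppose that exactly one does, and call it $l$. The quadratic part of $W$ at $O$ is $\lambda l^2+W'(O)g_3^2$ with $\lambda\neq0$. It must be a multiple of the square of the linear part of $\bar h$. So $W'(O)=0$, and $l=0$ is the tangent to $\bar h=0$ at $O$. By (a), $h$ is not linear. Thus $k=1$ and, say, $l=g_1$. But then $W'(O)=\lambda_1(\bar g_1g_2)^2(O)$, which is non-zero by (b). This is a contradiction.

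So at least two of $\bar k,g_1,g_2$ vanish at $O$, and we may assume that $g_1$ does. Then $\xi_0,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3$ vanish at $O$ to order at least $2$, and $\xi_1,\eta_0$ vanish there too. The base point $O$ has multiplicity $1$, so by \eqref{eq:X} the linear parts of $\xi_1$ and $\eta_0$ are non-zero and proportional. In particular $g_2(O)\neq0$. Hence $\bar k(O)=0$, so $h$ is linear. The two linear parts are then multiples of $g_3$ and $\bar h$, contrary to (a).
\end{proof}

\begin{lem}\label{lem:surface}
Let $V$ be a resolution of a geometrically integral surface in $\cX$ that is defined over $\Q$, meets $\cX^\circ$, and has Zariski dense rational points. Let $L$ be the pullback of a hyperplane. Then $2K_V+L$ is pseudoeffective.
\end{lem}

\begin{proof}
Suppose not. We run the minimal model program for surfaces over $\Q$ \cite[III.2]{Kol}, always contracting an extremal ray on which $2K+L$ is negative. Such a ray is $K$-negative, since $L$ is nef. After a birational contraction, the image of $L$ is still nef, and $2K+L$ is still not pseudoeffective. We arrive at a smooth surface $V'$ with image divisor $L'$, of one of two kinds. Either $V'$ is a conic bundle whose fibres $F$ have $L'\cdot F<4$, or it is a del Pezzo surface with $L'\equiv-\lambda K_{V'}$ and $\lambda<2$.

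Over $\C$, every del Pezzo surface other than $\PP^2$ has a pencil of rational curves $F$ with $-K\cdot F=2$. So, unless $V'_\C\cong\PP^2$, we obtain uncountably many curves with parametrizations of degree at most $3$. This contradicts Lemmas \ref{lem:degree} and \ref{lem:rigid}. In the remaining case $V'\cong\PP^2_\Q$, since $V'$ has a rational point. Then $\deg L'\leq5$, contrary to Lemma \ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By Theorem \ref{thm:lower}, only the upper bound is needed. Distinct presentations counted by $H_3(N)$ give distinct points of $\cX^\circ(\Q)$ of height at most $B=2\sqrt N$.

Apply Conjecture \ref{conj:BM} with $a=0$ to a resolution of $\cX$. All but $O(B^\eps)$ of the points lie in a proper closed subset that does not depend on $B$. The Zariski closure of the points of $\cX^\circ(\Q)$ in this subset is a finite union of points, curves and surfaces. Each component has dense rational points, and so is geometrically integral.

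By Lemma \ref{lem:surface} and Conjecture \ref{conj:BM} with $a=1/2$, each surface contributes $O(B^{1/2+\eps})$ outside finitely many curves. A curve of positive geometric genus contributes $O(B^\eps)$, by the theorems of N\'eron and Faltings. A rational curve containing infinitely many points of $\cX^\circ(\Q)$ has degree $d\geq4$ by Lemma \ref{lem:curves}. It contributes $O(B^{2/d})=O(B^{1/2})$. Hence $H_3(N)\ll N^{1/4+\eps}$.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

We first show that the rationals $\mu$ with $E_\mu(\Q)$ infinite are dense in $\R_+$. A pair of distinct rationals $w,w'>1$ gives a rational point of $E_\mu$ by \eqref{eq:weier}, where $\mu=f(w)/f(w')$. If this point is torsion, its order is at most $12$ by Mazur's theorem \cite{Maz}. Each $E_\mu$ has finitely many complex points of such order, so these pairs lie on finitely many algebraic curves. The other rational pairs are dense in $(1,\infty)^2$, which proves the claim.

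For such $\mu$, the group $2E_\mu(\Q)$ is dense in the identity component $x\geq0$ of $E_\mu(\R)$. By the duplication formula, the $x$-coordinates of its affine points are rational squares.

Now let $A_0,\ldots,A_3$ be positive reals. Define $u_0,v_0,u_0',v_0'>1$ from them by \eqref{eq:uv}. The identities \eqref{eq:face} remain valid over $\R$. So $(u_0,u_0')$ and $(v_0',v_0)$ give points with $x>0$ on $E_{\mu_0}$, for some positive $\mu_0\neq1$.

Let $\mu$ tend to $\mu_0$ through rationals with $E_\mu(\Q)$ infinite. By \eqref{eq:weier} we obtain rational quadruples $(u,v,u',v')$ tending to $(u_0,v_0,u_0',v_0')$ with $f(u)f(v)=f(u')f(v')$, and with $\mu uu'$ and $\mu vv'$ squares. Then $uv/(u'v')=k^2$ for some $k\in\Q$. Put
\[
a_0=(u-v)^2,\quad a_1=4uv,\quad a_2=(u^2-1)(v^2-1),\quad a_3=k^2(u'-v')^2-a_0 .
\]
The eight sums are the squares of
\[
u\pm v,\qquad uv\pm1,\qquad k(u'\pm v'),\qquad k(u'v'\pm1).
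\]
By \eqref{eq:face}, the point $(a_0:\cdots:a_3)$ tends to $(A_0:\cdots:A_3)$, so the $a_i$ are eventually positive. Multiplying by a square makes them integers. \qed

\section{Further remarks}

Problem \ref{prob:order} remains open. Unconditionally, we have only confined the exponent of $H_3(N)$ to the interval $[1/4,1/2]$.

Removing the hypothesis from Theorem \ref{thm:BM} appears hard even for cubes with two equal generators. These arise from pairs of right triangles of equal area, that is, from points of the smooth quartic surface
\[
\alpha\beta(\alpha^2-\beta^2)=\gamma\delta(\gamma^2-\delta^2).
\]
The estimate $H_3(N)\ll N^{1/4+\eps}$ would imply that a dense open subset of this surface has $O(B^{1+\eps})$ rational points of height at most $B$. We know no proof of that.

The proof of Theorem \ref{thm:BM} does not determine the power of the logarithm either. We close with the corresponding question.

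\begin{prob}
Is $H_3(N)\asymp N^{1/4}(\log N)^3$?
\end{prob}

\end{document}
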